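# Well-posedness and the covariant phase space of second-order gravity theories with boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study generally covariant theories of a metric and scalar fields in a region with a timelike boundary, on which the induced metric and the scalars are prescribed. Such a theory has a Dirichlet variational principle exactly when its equations are of second order. For all these theories, in any dimension $n\ge3$, we prove that the nonlinear initial boundary value problem is locally well posed, with geometric uniqueness, under two pointwise conditions: positivity of the canonical energy modulo gauge, and convexity of the boundary for a generalized Brown–York form. The first condition always holds at weak coupling, so the theorem covers all weakly coupled Lovelock and Horndeski theories. We also prove that the kernel of the covariant presymplectic form consists exactly of the infinitesimal diffeomorphisms that fix the boundary.

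## 1 Introduction

Consider an action on a space-time $M=[0,\tau]\times\Sigma$ with lateral boundary $\partial_LM=[0,\tau]\times\partial\Sigma$, which we call the *wall*. Margalef-Bentabol and Villaseñor [1] showed that, if the boundary term in the variation is decomposable, the space of solutions carries a canonical presymplectic form $\Omega_{\mathbb S}$. Three questions must be answered before this covariant phase space (CPS) describes a dynamical system.

1. Is there a boundary Lagrangian that makes the variation decomposable?
2. Do initial and boundary data determine a solution, uniquely up to diffeomorphisms?
3. Are the degenerate directions of $\Omega_{\mathbb S}$ only the expected ones?

We address them for Dirichlet conditions in theories of a metric and scalars. Proposition 3.3 shows that the first has a positive answer exactly for second-order equations. Theorem 5.1, the main result, answers the second for all these theories, under two positivity conditions on the principal symbol. Theorem 5.3 answers the third under the same conditions.

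### 1.1 State of the art

The CPS constructions with boundaries [1, 2] do not address existence of solutions. An and Anderson [3] stressed that a good variational principle does not imply well-posedness. They showed that the linearized Dirichlet problem of general relativity fails at a flat wall.

For the Einstein equations, the initial boundary value problem was solved with gauge-dependent data in [4, 5] and for totally geodesic walls in [6]. The closest result to ours is that of An and Anderson [7]. They solved the vacuum Dirichlet problem by the Nash–Moser method, under a convexity condition on the Brown–York tensor. In their setting the bulk equations reduce to scalar wave equations at leading order.

This reduction is unavailable in Lovelock and Horndeski theories, where different polarizations travel at different speeds. Papallo and Reall [8] showed that the harmonic gauge equations are generically only weakly hyperbolic. Kovács and Reall [9] solved the weakly coupled Cauchy problem, without boundary, in a modified gauge (see also [10]). Boundary terms for the action are known [11, 12, 13]. We know of no earlier well-posedness theorem with a timelike boundary for Einstein–Gauss–Bonnet gravity or for general Horndeski theories.

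Several ideas below are borrowed. Treating the normal displacement of the wall as a separate unknown comes from the isometric embedding problem and is used in [7, 14]. The canonical energy is that of Hollands and Wald [15], and the gauge identities of the principal symbol appear in [8]. The new ingredient is an estimate in which the canonical energy modulo gauge replaces strong hyperbolicity, up to and including the wall.

### 1.2 Structure of the paper

Section 2 fixes the notation. Section 3 studies the structure at the wall and introduces the positivity conditions. Section 4 solves the linearized problem, and section 5 proves the main theorems. Section 6 gives a practical test and examples. Appendix A proves positivity for the Einstein symbol, and appendix B states the standard results that we quote.

## 2 Mathematical background

### 2.1 Fields and data

Let $\Sigma$ be a compact, connected, oriented $(n-1)$-manifold with non-empty boundary, $n\geq3$. We identify $\Sigma$ with $\{t=0\}$ and put $T=\partial_t$.

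A field $\Phi=(g,\phi^I)$ consists of a smooth metric of signature $(-+\dots+)$, with $\Sigma$ spacelike and the wall timelike, and finitely many scalars (possibly none). Its pullback to the wall is $\rho\Phi$, and we use the same notation for variations. A section is **flat** if it vanishes to infinite order on $\Sigma$.

A Lagrangian $L$ is **natural** if it is a smooth $n$-form built from a finite jet of $\Phi$, defined on all jets, and equivariant under orientation-preserving local diffeomorphisms. Its Euler–Lagrange density is $E(\Phi)$.

**Definition 2.1.** The **data** of $\Phi$ are:

- the induced metric and second fundamental form of $\Sigma$, and the scalars with their normal derivatives;
- the corner angle, that is, the product of the unit normals of $\Sigma$ and of the wall along $\partial\Sigma$;
- the wall data $\rho\Phi$.

A **formal solution** is a field $\Phi_0$ with $E(\Phi_0)$ flat.

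To say that data come from a formal solution is to say that they satisfy the constraints and the corner conditions of all orders. This is necessary for a smooth solution to exist.

We use product coordinates $(t,z)$. Near the wall, one of the $z$ is a boundary defining function $x\ge0$, and $a,b$ label the remaining coordinates, including $t$. We write $\zeta\odot v=\zeta\otimes v+v\otimes\zeta$. In identities between fields, $O(u,v,\dots)$ is an expression linear in its arguments with smooth coefficients, and $O(1)$ is an operator of order zero.

### 2.2 The linearized equations

Except in Proposition 3.3, $E$ is of second order. Its linearization at an arbitrary field is formally symmetric, so

$$P=-\partial_\mu A^{\mu\nu}\partial_\nu+B^\mu\partial_\mu+O(1),\qquad \sigma(\zeta):=A^{\mu\nu}\zeta_\mu\zeta_\nu. \tag{2.1}$$

Here the $A^{\mu\nu}=A^{\nu\mu}$ are symmetric bilinear forms and the $B^\mu$ are antisymmetric. We write $B(w,u)=w\cdot Bu$.

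For a 1-form $\xi$, put $K\xi=(\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu,\ \xi^\mu\partial_\mu\phi^I)$. Naturality gives

$$PK\xi=\mathcal L_\xi E=O(\partial\xi,\xi),\qquad K^{\mathrm t}E=0, \tag{2.2}$$

where $K^{\mathrm t}$ is the formal transpose. Take $\xi=\chi v$ with $v$ a constant covector. The terms with three and with two derivatives of $\chi$ in (2.2) give

$$\sigma(\zeta)(\zeta\odot v)=0, \tag{2.3}$$

$$(B^\nu-\partial_\mu A^{\mu\nu})\zeta_\nu\,(\zeta\odot v)=\sigma(\zeta)Kv. \tag{2.4}$$

We also need the Bianchi operator and the non-degenerate DeWitt form:

$$(\beta h)_\mu=\nabla^\nu h_{\nu\mu}-\tfrac12\nabla_\mu\operatorname{tr}h,\qquad W(h,w)=\sqrt{|g|}\Big(h^{\mu\nu}w_{\mu\nu}-\tfrac12\operatorname{tr}h\operatorname{tr}w+\sum_I h^Iw^I\Big).$$

### 2.3 Weighted norms

Let $H$ be the half-space $\{x\geq0\}$ at a point of the wall, and $\mathbb R^n$ at any other point. In the second case all boundary terms and boundary conditions are omitted.

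For $\kappa>0$ and an affine function $\theta$ with $T\theta=1$, set

$$\|u\|_i^2=\sum_{|\alpha|\le i}\kappa^{2(i-|\alpha|)}\int_He^{-2\kappa\theta}|\partial^\alpha u|^2 .$$

Let $|\cdot|_i$ be the corresponding norm on $\partial H$. With $K_0\eta=(\partial_\mu\eta_\nu+\partial_\nu\eta_\mu,0)$ we have

$$\kappa\|u\|_0\le\|Tu\|_0,\qquad |u|_i\lesssim\kappa^{-1/2}\|u\|_{i+1},\qquad\|\eta\|_2\lesssim\|K_0\eta\|_1. \tag{2.5}$$

The first two follow by integration by parts. The third holds because second derivatives of $\eta$ are combinations of first derivatives of $K_0\eta$.

## 3 Geometric structures at the wall

### 3.1 Consequences of gauge invariance

Put $\mathcal N=\{dx\odot v\}=\ker\rho$, $\ \mathsf e=dx\otimes dx$ and $k=K(dx)$.

**Lemma 3.1.** *Throughout a boundary chart,*

$$A^{xx}\mathcal N=0,\qquad A^{xa}(\mathcal N,\mathcal N)=0,\qquad A^{xa}\mathsf e=0,\qquad A^{ab}(\mathsf e,\mathcal N)=0,$$

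$$B^x(\mathcal N,\mathcal N)=0,\qquad 2B^x\mathsf e=A^{xx}k,\qquad B^a(w,\mathsf e)=A^{xa}(w,k)\quad(w\in\mathcal N).$$

**Proof.** Expand (2.3) in $s$ for $\zeta=\eta+s\,dx$ with $\eta_x=0$. The coefficient of $s^3$ is the first identity. The next two coefficients are

$$2\eta_aA^{xa}(dx\odot v)+A^{xx}(\eta\odot v)=0,\qquad \sigma(\eta)(dx\odot v)+2\eta_aA^{xa}(\eta\odot v)=0 .$$

Pair the first with $\mathcal N$, put $v=dx$ in the first, and pair the second with $\mathsf e$. This gives the rest of the first line.

For the second line use (2.4). Taking $\zeta=dx$ and pairing with $\mathcal N$ gives the first identity, and $\zeta=v=dx$ gives the second. For the third, take $v=dx$ and pair the coefficient of $s$ with $w$. ∎

In particular, for variations compactly supported in time,

$$\int(w\cdot Pu-u\cdot Pw)=0\qquad\text{if }\rho u=\rho w=0. \tag{3.1}$$

If $\xi=f\,dx$ on the wall, then $\rho K\xi=f\rho k$. Hence $h=u+K\xi$ satisfies $\rho h=0$ exactly when $\rho(u+fk)=0$. We then call $U=(u,f)$ a **matched pair**. The function $f$ is the displacement of the wall. Define

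$$\boxed{\,b^{ab}:=2A^{ab}(\mathsf e,k)\,}\qquad c(u):=2\,\mathsf e\cdot Pu\big|_{x=0},\qquad q^a:=A^{xa}(k,\cdot).$$

By Lemma 3.1, $b$ is a quadratic form on the cotangent bundle of the wall, independent of coordinates up to a positive factor. We call it the **generalized Brown–York form**.

**Lemma 3.2.** *For matched pairs $U,U'$, with $U$ compactly supported,*

$$\int_Hu'\cdot Pu-\int_{\partial H}c(u)f'=\mathfrak B(U,U'),$$

*where*

$$\begin{aligned}\mathfrak B(U,U')={}&\int_H\big[A^{\mu\nu}(\partial_\mu u',\partial_\nu u)+u'\cdot O(\partial u,u)\big]\\&+\int_{\partial H}\big[b^{ab}\partial_af\,\partial_bf'-q^a(u')\partial_af-q^a(u)\partial_af'+f'\,O(\partial f,f,u)+f\,O(u')\big].\end{aligned}$$

**Proof.** Integration by parts produces the boundary term $A^{x\nu}(u',\partial_\nu u)$. By Lemma 3.1 and the matching conditions,

$$A^{x\nu}(u',\partial_\nu u)=-f'A^{xx}(k,\partial_xu)-q^a(u')\partial_af-f'q^a(\partial_au)+f'O(\partial f,f)+f\,O(u'),$$

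$$-c(u)=-\partial_a(b^{ab}\partial_bf)+A^{xx}(k,\partial_xu)+2q^a(\partial_au)+O(\partial f,f,u).$$

Multiply the second line by $f'$ and add. The normal derivatives cancel, and tangential integration by parts gives the formula. ∎

### 3.2 The variational principle

Write $\mathbb dL=E\cdot\mathbb d\Phi+d\Theta^L$, with $\mathbb d$ the differential on the space of fields, and let $\jmath$ be the inclusion of the wall. The next statement identifies the theories to which [1] applies with Dirichlet conditions. Compare [11, 12, 13] for its existence half.

**Proposition 3.3.** *For a natural Lagrangian of any order, the following are equivalent.*

1. *$E$ is of order at most two.*
2. *For all wall data there are local forms $\bar\ell,\bar\theta$ with $\mathbb d\bar\ell-\jmath^*\Theta^L=-d\bar\theta$ on the fields with these wall data.*

**Proof.** Assume 1 and fix a collar. The unrestricted fields on the wall are $\log g^{xx}$, $g_{xa}$ and the normal derivatives of $\Phi$. They form a section $y$ of a vector bundle.

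Put $\alpha=\jmath^*\Theta^L$. By Stokes' theorem and (3.1), $\int\mathbb d\alpha$ vanishes on compactly supported variations. The homotopy formula $\bar\ell(y)=\int_0^1\alpha_{sy}(y)\,ds$ therefore gives $\int(\mathbb d\bar\ell-\alpha)=0$ on such variations. Now apply (B5).

Assume 2. The Hessian of the action is then $\int w\cdot Pu$, so (3.1) holds. Suppose that $E$ has order $p\geq3$. Its top symbol $\sigma_p$ is non-zero at some jet and some spacelike covector. By naturality we may take this covector to be $dx$ at a point of the wall.

For $u=x\chi u_0$ and $w=x^{p-2}\chi w_0$, the integral (3.1) equals $\pm(p-2)!\int_{\partial H}\chi^2\sigma_p(dx)(w_0,u_0)$. This is non-zero for suitable $\chi,u_0,w_0$, a contradiction. ∎

### 3.3 The canonical energy

Freeze $\sigma$ at a point and let $P_0=-A^{\mu\nu}\partial_\mu\partial_\nu$ on $H$. For $\|u\|_1<\infty$ and $\rho u=0$, define

$$\mathcal E(u)=\int_He^{-2\kappa\theta}\big[A^{\mu\nu}(\partial_\mu u,\partial_\nu u)-2\,\partial_\mu\theta\,A^{\mu\nu}(Tu,\partial_\nu u)\big],$$

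$$\|P_0u\|_*=\sup\Big\{\int_HA^{\mu\nu}\big(\partial_\mu(e^{-2\kappa\theta}w),\partial_\nu u\big):\ \rho w=0,\ \|w\|_1\le1\Big\},$$

$$[u]=\inf\big\{\|u-K_0\eta\|_1:\ \|\eta\|_2<\infty,\ \eta_a|_{\partial H}=0\big\}.$$

Thus $\mathcal E$ is a weighted time integral of twice the canonical energy. We call the variations $K_0\eta$ in the last line *gauge variations*.

**Definition 3.4.** A symmetric symbol satisfying (2.3) is **coercive** for $\theta$ if there is $c_0>0$ such that

$$\boxed{\,c_0[u]^2\le\mathcal E(u)+c_0^{-1}\|P_0u\|_*\|u\|_1\,}$$

for all such $u$, and the same holds with $(\theta,T)$ replaced by $(-\theta,-T)$.

By scaling, the condition is independent of $\kappa$.

**Lemma 3.5.**

1. *Coercivity is equivalent to the following, for both time orientations: every $u$ differs by a gauge variation from some $u'$ with*
$$c_1\|u'\|_1^2\le\mathcal E(u')+C\|P_0u'\|_*^2. \tag{3.2}$$
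2. *Coercivity is open in $(\sigma,d\theta)$, with locally uniform constants.*
3. *If $\sigma$ is coercive, then $\ker\sigma(\zeta)=\{\zeta\odot v\}$ for $\zeta=d\theta$ and, on the half-space, for $\zeta=dx$.*

**Proof.** Take $\kappa=1$.

1. By Lemma 3.1, $\mathcal E(u)=\int e^{-2\theta}Tu\cdot P_0u$ for smooth $u$, and $\mathsf e\cdot P_0u=0$ on $\partial H$. Also $P_0K_0=0$. Integrating by parts, for a gauge variation we get
$$\mathcal E(u+K_0\eta)-\mathcal E(u)=2\int e^{-2\theta}(d\theta\odot T\eta)\cdot P_0u .$$
By (2.5), this is bounded by $C\|P_0u\|_*\|K_0\eta\|_1$. Together with $\|P_0u\|_*\lesssim\|u\|_1$ and Young's inequality, this shows that (3.2) implies coercivity. For the converse, take $u'$ with $\|u'\|_1=[u]$.

2. Changing $\sigma$ by $\epsilon$ changes the right side of (3.2) by at most $C\epsilon\|u'\|_1^2$. A small change of $d\theta$ is undone by a linear map near the identity that preserves $H$ and $T$, and this changes $\sigma$ slightly.

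3. Let $\sigma(\zeta)h=0$. Put $u=\chi\cos(N\zeta\cdot y)h$, where $y\in H$ and $\chi$ is supported in the interior. As $N\to\infty$, $\|P_0u\|_*$ stays bounded. The $N^2$ term of $\mathcal E(u)$ vanishes, because $\zeta(T)=0$ or $\zeta=d\theta$. Hence $[u]^2\lesssim N$.

   On the other hand, $[u]$ controls the local $H^1$ norm of the scalars and the local $H^{-1}$ norm of the linearized Riemann tensor. One of these has size $N$ unless $h=\zeta\odot v$. ∎

Let $\sigma_{\rm E}$ be the symbol of $(-\mathrm{Scal}+G_{IJ}\nabla\phi^I\cdot\nabla\phi^J)\mathrm{vol}_g$, with $G_{IJ}$ positive definite.

**Proposition 3.6 (weak coupling).** *If $dt$ and $T$ are timelike, then $\sigma_{\rm E}$ is coercive for $t$. So is every symmetric symbol that satisfies (2.3) and is close enough to $\sigma_{\rm E}$.*

The first assertion is proved in appendix A. The second follows from Lemma 3.5.

**Definition 3.7.** A field is **admissible** at a point if, at that point:

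- $dt$ and $T$ are timelike for $g$;
- $\sigma$ is coercive for $t$;
- if the point lies on the wall, the wall is **convex**: $b^{tt}<0$, and $b$ is positive definite on the covectors that annihilate $T$.

Convexity says that $b(\zeta,\zeta)-2b(dt,\zeta)\zeta(T)$ is positive definite. It is an open condition.

If $\Phi_0$ is admissible at $p$, then $p$ lies in a **good chart**. This means that the three conditions hold uniformly throughout the chart, on the model space $H$ of $p$, for all $\Phi$ that are $C^2$-close to $\Phi_0$ and all $d\theta$ in a fixed small ball around $dt$.

## 4 The linearized problem

### 4.1 The reduced operator

Put $R(\Phi)=W^{-1}E(\Phi)$. With $\mathring\nabla$ the connection of $g_0$, define

$$\Gamma(g)_\mu=g^{\alpha\gamma}\big(\mathring\nabla_\alpha g_{\gamma\mu}-\tfrac12\mathring\nabla_\mu g_{\alpha\gamma}\big),\qquad S\mu=\big(\mathring\nabla_{(\alpha}\mu_{\gamma)},0\big).$$

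Let $Q$ and $V$ be the linearizations of $R$ and $\Gamma$ at $\Phi$, which need not be a solution. We study

$$\mathscr Lh:=Qh-SVh=F,\qquad \rho h=0,\qquad Vh|_{\partial_LM}=0. \tag{4.1}$$

Adjoints are taken with respect to $\langle h,w\rangle=\int W(h,w)$, and with respect to $g$ on 1-forms. The adjoint problem is (4.1) with $(Q,S,V)$ replaced by $(Q^\dagger,-V^\dagger,-S^\dagger)$.

**Lemma 4.1.** *Both the problem and its adjoint satisfy*

$$WQ=P+O(1),\qquad V=\beta+O(1),\qquad S=\tfrac12K+O(1),$$

$$\beta Qh=O(Qh,\beta h,h,\partial h^I). \tag{4.2}$$

**Proof.** The first line follows from the symmetry of $P$ and from $K^\dagger=-2\beta+O(1)$.

The identity $K^{\mathrm t}E=0$ reads $2\beta R=\sum_I R^Id\phi^I$. In coordinates,

$$(\beta R)_\mu=g^{\alpha\gamma}(\partial_\alpha R_{\gamma\mu}-\tfrac12\partial_\mu R_{\alpha\gamma})-g^{\alpha\gamma}\Gamma^\nu_{\alpha\gamma}R_{\nu\mu},$$

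and the variation of the contracted Christoffel symbol is $(\beta h)^\nu+O(h)$. Linearizing gives (4.2).

For the adjoint, naturality gives $QK\xi=\mathcal L_\xi R=K(R_{\mu\nu}\xi^\nu)+O(\xi)$. The adjoint of this identity is (4.2) for $Q^\dagger$. ∎

In a good boundary chart, the coefficient of $-\partial_x^2$ in $W\mathscr L$ is the form

$$A^{xx}(h,w)+\sqrt{|g|}\;\beta(dx)h\cdot\beta(dx)w. \tag{4.3}$$

It is non-degenerate, because $\beta(dx)(dx\odot v)=g^{xx}v$ and $\ker A^{xx}=\mathcal N$.

### 4.2 Localization

Fix a point $p$ of a good chart and centre $z$ there. Let $\vartheta$ be a smooth function with $\vartheta(p)=0$, $T\vartheta>0$ and $d\vartheta/T\vartheta$ close to $dt$. For small $\epsilon$ define the **lens**

$$\mathcal O=\{d_+>0,\ d_->0\}\cap H,\qquad d_+=\epsilon-\vartheta-|z|^2,\qquad d_-=\epsilon+\vartheta .$$

Put $\psi=\log(d_-/d_+)$ and $d=1/T\psi$. Then $d$ is comparable to $\min d_\pm$, we have $|\partial^\alpha\psi|\lesssim d^{-|\alpha|}$ for $\alpha\neq0$, and $d\psi/T\psi$ is close to $dt$.

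Let $\lambda$ be large and $\delta=\lambda^{-1/2}$. Take a Whitney covering of $\mathcal O$ by cubes with centres $p_j$ and sides $\delta d(p_j)$, whose doubles have bounded overlap. Let $\chi_j$ be a subordinate partition of unity. Let $\tilde\chi_j$ equal $1$ on the cube and be supported in its double.

On the $j$-th cube we use the norms of section 2.3 with

$$\kappa=\kappa_j=\lambda/d(p_j),\qquad\kappa\theta=\text{the affine Taylor polynomial of }\lambda\psi\text{ at }p_j .$$

Then $\kappa^{-1/2}\lesssim\delta$, and $|\partial^\alpha\chi_j|+|\partial^\alpha\tilde\chi_j|\lesssim(\delta\kappa)^{|\alpha|}$. On the double cube, $e^{-\kappa\theta}$ is comparable to $e^{-\lambda\psi}$.

Let $\Lambda=(\kappa^2+|D'|^2)^{1/2}$, where $D'$ denotes the tangential derivatives (all derivatives if $H=\mathbb R^n$). Fix an integer $s$ and set

$$m=\Lambda^s\ \ (s\le0),\qquad m=\Lambda^s+\mathsf M\ \ (s>0),\qquad \mathsf M=1+\|\Phi\|_{C^{s+r}},$$

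with $r$ a large integer independent of $s$. These multipliers act after conjugation by the weight, so $mu$ means $e^{\kappa\theta}m(D')(e^{-\kappa\theta}u)$. They commute with all derivatives and with restriction to $\partial H$. Put $\|u\|_{i,m}=\|mu\|_i$, and likewise $|u|_{i,m}$.

For frequencies $\zeta$ and $\zeta+\omega$,

$$\Big|\frac{m(\zeta+\omega)}{m(\zeta)}-1\Big|\lesssim\frac{|\omega|}{\Lambda(\zeta)}\Big(1+\frac{|\omega|}\kappa\Big)^{|s|}.$$

For $s>0$, the last factor may also be replaced by $1+|\omega|^s/\mathsf M$, as one sees by separating the cases $|\omega|\le\Lambda(\zeta)$ and $|\omega|>\Lambda(\zeta)$. Young's convolution inequality then gives two rules.

- **(M1)** Let $a$ be a coefficient, extended to be constant outside a compact set. Then $m^{\pm1}a\,m^{\mp1}-a$ gains one power of $\Lambda$ on the tangential Sobolev spaces of orders between $-2$ and $2$.
- **(M2)** Multiplication by a function $\chi$ with the support and bounds of $\tilde\chi_j$ is bounded in all these norms. Moreover $m\chi m^{-1}-\chi$ has $L^2$ operator norm $\lesssim\delta$.

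By (M2), the norms of neighbouring cubes are uniformly equivalent on functions supported there. Constants may depend on $s$ but not on $j$ or $\lambda$. For $s\geq0$ they depend on $\Phi$ only through its $C^r$ norm.

### 4.3 The energy inequality

Write $|||U|||=\|u\|_1+|f|_1$.

**Lemma 4.2.** *Let $U=(u,f)$ be a matched pair supported in one cube. Put $\mathsf N=|||mU|||$ and $\mathsf R=\|Pu\|_{0,m}+|c(u)|_{0,m}$. There is a smooth $\eta$ with $\eta_a|_{\partial H}=0$ and $\|\eta\|_{2,m}\lesssim\mathsf N$ such that*

$$\|u-K_0\eta\|_{1,m}^2+|f|_{1,m}^2\lesssim(\delta\mathsf N+\mathsf R/\kappa)\,\mathsf N .$$

**Proof.** Let $\bar U=(\bar u,\bar f)=mU$ and $\mathfrak B_\theta(U,U')=\mathfrak B(U,e^{-2\kappa\theta}U')$. Applying (M1) to each coefficient of $\mathfrak B$ gives

$$|\mathfrak B_\theta(\bar U,U')-\mathfrak B_\theta(U,mU')|\lesssim\mathsf N\,|||\Lambda^{-1}U'|||.$$

By Lemma 3.2 it follows that

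$$|\mathfrak B_\theta(\bar U,U')|\lesssim(\mathsf N+\mathsf R)\,|||\Lambda^{-1}U'|||\qquad\text{whenever }mU'\text{ is matched}. \tag{4.4}$$

We make two replacements, each with relative error $\lesssim\delta$.

- We freeze $A$ and $b$ at points of the cube. They vary by $\lesssim\delta$ on the double cube, and by (M2) the part of $\bar U$ outside it has norm $\lesssim\delta\mathsf N$.
- We replace $\bar u$ by $u^\circ=\bar u-e^{-\kappa x}\rho\bar u$, which satisfies $\rho u^\circ=0$. Since $\rho\bar u=-\rho\,mkm^{-1}\bar f$, we have $\|\bar u-u^\circ\|_1\lesssim\kappa^{-1/2}|\bar f|_1$.

*The equation.* Take $U'=(w,0)$ with $\rho w=0$ in (4.4). By (2.5), the boundary and lower-order terms are $\lesssim\delta\mathsf N\|w\|_1$. Thus

$$\|P_0u^\circ\|_*\lesssim\delta\mathsf N+\mathsf R/\kappa. \tag{4.5}$$

*The energy.* Take $U'=T\bar U-(e^{-\kappa x}\gamma,0)$, where

$$\gamma=\rho\big(m^{-1}km\,T\bar f-T\,mkm^{-1}\bar f\big).$$

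Then $mU'$ is matched, and $|\gamma|_1\lesssim|\bar f|_1$ by (M1). So (4.4) gives

$$|\mathfrak B_\theta(\bar U,T\bar U)|\lesssim(\mathsf N+\mathsf R)\mathsf N .$$

Now integrate by parts in $t$. The terms with $A$ and $b$ give

$$\kappa\,\mathcal E(u^\circ)+\kappa\int_{\partial H}e^{-2\kappa\theta}\big[b(d\bar f,d\bar f)-2b(d\theta,d\bar f)\,T\bar f\big]$$

up to an error $\lesssim\delta\kappa\mathsf N^2$.

The top-order parts of the two terms with $q$ add up to $-e^{-2\kappa\theta}T\big(q^a(\bar u)\partial_a\bar f\big)$. These two terms therefore contribute $\lesssim\kappa|\bar u|_0|\bar f|_1\lesssim\delta\kappa\mathsf N^2$. The remaining terms are $\lesssim\mathsf N^2$, after one integration by parts in $\bar f\,O(T\bar u)$. By convexity,

$$\mathcal E(u^\circ)+c_2|\bar f|_1^2\le C(\delta\mathsf N+\mathsf R/\kappa)\mathsf N\qquad\text{for some }c_2>0 .$$

Coercivity and (4.5) give the same kind of bound for $[u^\circ]^2+|\bar f|_1^2$. Choose a smooth, compactly supported $\bar\eta$ that nearly attains $[u^\circ]$, and put $\eta=m^{-1}\bar\eta$. The bound on $\eta$ follows from (2.5). ∎

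### 4.4 The a priori estimate

**Proposition 4.3.** *Let $\lambda\geq\lambda_s$. Let $h\in C^\infty(\overline{\mathcal O})$ solve (4.1) and vanish near $\{d_-=0\}$. Then*

$$\boxed{\ \sup_j\|\chi_jh\|_{0,m}\lesssim\mathsf F:=\sup_j\|\chi_jF\|_{1,m}\ }$$

*For $s=0$ it suffices that $h\in C^3$. The estimate also holds for the adjoint problem, and with $(\psi,T,d_-)$ replaced by $(-\psi,-T,d_+)$.*

**Proof.** Let $\square=g^{\mu\nu}\partial_\mu\partial_\nu$ act on components, and put

$$[\![v]\!]=\sup_j\big(\kappa_j^{1/2}\|\chi_jv\|_{1,m}+|\chi_jv|_{1,m}+|\partial_x(\chi_jv)|_{0,m}\big).$$

Apply (B1) to $m\chi_jv$. In a boundary chart we first divide $\square$ by $g^{xx}$, so that the commutator with $m$ contains no $\partial_x^2$. This commutator is absorbed by (M1). The commutator with $\chi_j$ contributes $\lesssim\delta[\![v]\!]$. So, if $[\![v]\!]<\infty$,

$$[\![v]\!]\lesssim\delta\sup_j\|\chi_j\square v\|_{0,m}+\sup_j|\chi_jv|_{1,m}. \tag{4.6}$$

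Put $\mu=Vh$. Consider decompositions $h=u+K\xi$ on $\mathcal O$, with $\xi$ smooth and equal to $f\,dx$ on the wall, for which $[\![\xi]\!]$ and

$$\mathsf A=\sup_j\big(\|\chi_ju\|_{1,m}+|\chi_jf|_{1,m}\big)$$

are finite. On the support of $h$ the weight decays like $d^\lambda$. So for large $\lambda$, the choice $\xi=0$ is such a decomposition and $[\![\mu]\!]<\infty$.

Lemma 4.1 and (2.2) give three equations:

$$\begin{aligned}\square\mu&=O(\partial F,F,\partial\mu,\mu,\partial u,u,\partial\xi,\xi),&&\mu|_{\partial H}=0,\\ \square\xi&=O(\mu,\partial u,u,\partial\xi,\xi),&&\xi|_{\partial H}=f\,dx,\\ Pu&=O(F,\partial\mu,\mu,u,\partial\xi,\xi).\end{aligned}$$

The first comes from applying $\beta$ to $S\mu=Qh-F$. It contains no second derivative of $\xi$, by (4.2) and because $h^I=u^I+O(\xi)$. The second is $VK\xi=\mu-Vu$. The third is $Pu=Ph-\mathcal L_\xi E$.

By (4.6), the first two equations give

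$$[\![\mu]\!]+[\![\xi]\!]\lesssim\mathsf F+\mathsf A. \tag{4.7}$$

The third then gives $\|\chi_jPu\|_{0,m}+|\chi_jPu|_{0,m}\lesssim\mathsf F+\mathsf A$.

The commutator $[P,\chi_j]u$ has norm $\lesssim\delta\kappa_j\mathsf A$. The same holds for $c(\chi_ju)-\chi_jc(u)$ on the wall, by the formula for $c(u)$ in the proof of Lemma 3.2. So Lemma 4.2, applied to $\chi_j(u,f)$, provides $\eta_j$ with $\|\eta_j\|_{2,m}\lesssim\mathsf A$ and

$$\|\chi_ju-K_0\eta_j\|_{1,m}^2+|\chi_jf|_{1,m}^2\lesssim(\delta\mathsf A+\mathsf F)\mathsf A .$$

Replace $\xi$ by $\xi+\sum_j\tilde\chi_j\eta_j$. By (2.5) this is again a decomposition of the required kind, with

$$u^{\rm new}=\sum_j\big[\tilde\chi_j(\chi_ju-K_0\eta_j)-d\tilde\chi_j\odot\eta_j+\tilde\chi_jO(\eta_j)\big],\qquad f^{\rm new}=\sum_j\big[\chi_jf+\tilde\chi_j(\eta_j)_x\big].$$

The terms containing undifferentiated $\eta_j$ have norm $\lesssim\delta\|\eta_j\|_{2,m}$. Therefore, for large $\lambda$,

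$$\mathsf A^{\rm new}\le C\sqrt{(\delta\mathsf A+\mathsf F)\mathsf A}+C\delta\mathsf A\le\tfrac12\mathsf A+C'\mathsf F .$$

Iterating, the infimum of $\mathsf A$ over all decompositions is at most $2C'\mathsf F$. Finally, $\|\chi_jh\|_{0,m}\lesssim\mathsf A+[\![\xi]\!]\lesssim\mathsf A+\mathsf F$ for every decomposition, by (4.7). ∎

**Corollary 4.4.** *A $C^3$ solution of (4.1) with $F=0$ that vanishes on $\{\vartheta<0\}$ near $p$ vanishes near $p$.*

### 4.5 Existence

**Theorem 4.5.** *Suppose that $\Phi_0$ is admissible on all of $M$, or that it is admissible on $\Sigma$ and $\tau$ is small. For $\Phi$ near $\Phi_0$ and flat $F,\mu_0$, there is a unique flat $h$ with*

$$\mathscr Lh=F,\qquad\rho h=0,\qquad Vh|_{\partial_LM}=\mu_0 .$$

*If the sources vanish for $t\le t_1$, so does $h$. The map $(\Phi,F,\mu_0)\mapsto h$ is continuous and tame. The same holds backwards in time.*

**Proof.** In both cases $M$ is covered by finitely many good charts. We extend the fields slightly in $t$ by a Seeley extension operator, and extend the sources by zero to $t<0$. Subtracting a cutoff of $x\,dx\odot\mu_0/g^{xx}$ reduces to $\mu_0=0$.

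*Local existence.* Take a lens with $\vartheta=t$ and put $\mathcal O'=\{t+|z|^2<\epsilon/2,\ t>-2\epsilon\}\cap H$. Let $\chi^{(1)}(t)$ pass from $0$ to $1$ on $[-\epsilon/2,0]$, and let $\chi^{(2)}(t)$ do so on $[-3\epsilon/2,-\epsilon]$.

Let $w\in C_c^\infty(\mathcal O')$ satisfy the adjoint boundary conditions. Apply the reversed Proposition 4.3 with $m=\Lambda^{-s}$, for $s$ large. Only finitely many cubes meet $\mathcal O'\cap\{t\geq-\epsilon/2\}$. On all cubes that meet $\mathcal O'$, the weight decays like $d^\lambda$, which absorbs the powers of $\kappa_j$. In the notation of (B2) we get

$$|\langle F,w\rangle|\le C\|\chi^{(1)}w\|_{(0,-s)}\le C'\|\chi^{(2)}\mathscr L^\dagger w\|_{(1,-s)} .$$

By the Hahn–Banach theorem there are $h_0,h_1\in H_{(0,s-1)}$, vanishing for $t<-3\epsilon/2$, such that

$$\langle F,w\rangle=\int h_0\cdot W\mathscr L^\dagger w+\int h_1\cdot\partial_x(W\mathscr L^\dagger w).$$

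In an interior chart, $h_1=0$. The distribution $h=h_0-\partial_xh_1$ solves $\mathscr Lh=F$ for $x>0$. By (4.3) and (B2), it belongs to $H^{s-2}_{\rm loc}$ up to the wall. In particular $h_1$ has a trace, and

$$\langle\mathscr Lh,w\rangle-\langle h,\mathscr L^\dagger w\rangle=-\int_{\partial H}h_1\cdot W\mathscr L^\dagger w .$$

Three choices of $w$ recover the boundary conditions.

- For $w=x^2w_2$ the left side vanishes. Hence $h_1|_{\partial H}=0$, by (4.3).
- For $w=xw_1$ with $\beta(dx)w_1=0$, we get $A^{xx}(w_1,h)=0$. Since $\ker\beta(dx)$ is complementary to $\mathcal N=\ker A^{xx}$, it follows that $\rho h=0$.
- By (3.1), the left side is now $\int_{\partial H}\sqrt{|g|}\,Vh\cdot\beta(dx)w$. The value $w|_{\partial H}\in\mathcal N$ is arbitrary, so $Vh=0$ on the wall.

*Support and smoothness.* If the support of $h$ met $\{t<0\}$, the function $-1/t+1/(\epsilon/2-t-|z|^2)$ would attain a minimum on that part of the support. This contradicts Corollary 4.4. The same argument, using only the second summand, shows that $h$ does not depend on $s$. So $h$ is smooth.

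*Tame bounds.* Apply Proposition 4.3 with $m=\Lambda^s+\mathsf M$ on the lens of size $\epsilon/4$. On compact subsets this gives

$$\|h\|_{(0,s)}+\mathsf M\|h\|_{L^2}\le C_s\big(\|F\|_{C^{s+1}}+\mathsf M\|F\|_{C^1}\big).$$

By (4.3), the equation can be written as

$$\partial_x\big(\partial_xh+O(\partial_ah,h)\big)=O(F,\partial_a\partial_bh,\partial_ah,h).$$

This bounds $\partial_xh$ with the loss of two tangential derivatives. Induction on the number of normal derivatives, with the interpolation inequalities for products, then bounds $\|h\|_{H^{s-2}}$ by the same right side.

*Patching.* By Corollary 4.4, the local solutions agree on small lenses centred at common initial points. They therefore glue on a time interval whose length depends only on the charts. By compactness, this length is uniform in the initial time.

Cut off the solution in time and repeat the construction with the remaining source. After finitely many steps we obtain $h$ on $M$, with a fixed loss of derivatives. Corollary 4.4 gives uniqueness and causality. Continuity in $\Phi$ follows by applying the estimates to the difference of two solutions. ∎

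**Remark 4.6.** The proof also applies when $\partial\Sigma=\varnothing$. At weak coupling, the harmonic gauge system (4.1) is therefore solvable with a finite loss of derivatives, even on backgrounds that are not solutions. This holds despite the failure of strong hyperbolicity found in [8].

## 5 The space of solutions

### 5.1 Well-posedness

**Theorem 5.1.** *Let $L$ be a natural Lagrangian with second-order equations. Let $\Phi_0$ be a formal solution that is admissible at every point of $\Sigma$.*

1. ***Existence.*** *For some $\epsilon>0$ there is a smooth solution $\Phi$ of $E(\Phi)=0$ on $[0,\epsilon]\times\Sigma$ such that $\rho\Phi=\rho\Phi_0$ and $\Phi-\Phi_0$ is flat.*
2. ***Geometric uniqueness.*** *Every smooth solution with the data of $\Phi_0$ equals $\Psi^*\Phi$ near $\Sigma$, for a diffeomorphism $\Psi$ that fixes $\Sigma$ and the wall pointwise.*
3. ***Stability.*** *There is a smooth tame map, defined on a $C^\infty$ neighbourhood of $\Phi_0$, that sends each formal solution to a solution as in 1, with a common $\epsilon$.*

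We first prove uniqueness at the level of Taylor series.

**Lemma 5.2.** *Let $\Phi,\Phi'$ be formal solutions with the same data, and let $\Phi$ be admissible on $\Sigma$. Then $\Psi^*\Phi-\Phi'$ is flat for some $\Psi$ that fixes $\Sigma$ and the wall.*

**Proof.** In (2.1), the symmetric part of the coefficient of $\partial_t$ is $-\partial_\mu A^{\mu t}$. It cannot contain $\partial_t^3\Phi$, so $A^{tt}$ is independent of $\partial_t^2\Phi$. Thus $E$ is affine in $\partial_t^2\Phi$.

Extend both fields across the wall and pass to Gaussian coordinates based on $\Sigma$. By Lemma 3.5(3), $A^{tt}$ is injective on variations with $h_{t\mu}=0$. So the equations determine the Taylor series from the Cauchy data. This gives a map $\Psi$ that fixes $\Sigma$, with $\Psi^*\Phi-\Phi'$ flat. It may, however, move the wall.

Since the corner angles and wall data agree, $\Psi|_{\partial_LM}$ agrees with the inclusion to first order along $\partial\Sigma$. Suppose that their difference begins with $t^Nv$, where $N\geq2$. The two pullbacks of $\Phi$ to the wall differ by a flat term.

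- At order $t^{N-1}$, this gives $v^\flat=f\,dx$.
- At order $t^N$, it shows that the scalar components of $fk$, and its components tangent to $\partial\Sigma$, vanish.

Where $f\neq0$ we therefore have $k\in\mathcal N+\{dt\odot w\}$. Then $b^{tt}=0$ by (2.3) and Lemma 3.1, which contradicts convexity. Hence $v=0$, and a flat correction makes $\Psi$ the identity on the wall. ∎

**Proof of Theorem 5.1.** Take $\tau$ small and put

$$\mathcal F(\Phi)=\big(R(\Phi)-S\Gamma(g),\ \Gamma(g)|_{\partial_LM}\big).$$

Let $\mathcal X$ be the space of flat $h$ with $\rho h=0$, and $\mathcal Y$ the space of flat pairs $(F,\mu_0)$. By Seeley extension, they are tame direct summands of spaces of smooth sections, hence tame. Consider

$$(\Phi_1,h)\longmapsto\big(\Phi_1,\ \mathcal F(\Phi_1+h)-\mathcal F(\Phi_1)\big),$$

where $\Phi_1$ is any field near $\Phi_0$ and $h\in\mathcal X$. The second component lies in $\mathcal Y$. The derivative is triangular, and Theorem 4.5 inverts it near $(\Phi_0,0)$. By (B3), the map has a smooth tame local inverse.

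*Existence and stability.* Let $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Since $R(\Phi_0)$ is flat, $\chi(t/\epsilon)R(\Phi_0)\to0$ in $C^\infty$. So for one small $\epsilon$, and all formal solutions $\Phi_1$ near $\Phi_0$, we can solve

$$\mathcal F(\Phi_1+h)-\mathcal F(\Phi_1)=\big(-\chi(t/\epsilon)R(\Phi_1),\,0\big).$$

Composing the right side with the tame projection onto $\mathcal Y$ defines $h$ for all nearby $\Phi_1$.

Put $\Phi=\Phi_1+h$ and $\mu=\Gamma(g)-\Gamma(g_1)$. For $t\le\epsilon$ we have $R(\Phi)=S\mu$, and in particular $R^I=0$. The Noether identity gives $\beta S\mu=0$. This is a linear wave equation for a flat $\mu$ that vanishes on the wall. By (B4), $\mu=0$, and so $E(\Phi)=0$.

*Uniqueness.* By Lemma 5.2, we may assume that the other solution differs from $\Phi_0$ by a flat term. Then $\Gamma(g')$ is flat, so the identity $(M,g')\to(M,g_0)$ is a wave map up to a flat error. By (B4), there is a true wave map near $\Sigma$ that fixes the wall and differs from the identity by a flat term. Pushing forward by it, we may assume $\Gamma(g')=0$.

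We now have two flat variations $h,h'$, with zero wall data, that solve $\mathcal F(\Phi_0+\cdot)=0$ for a short time. For small $\epsilon'$, the variations $\chi(t/\epsilon')h$ and $\chi(t/\epsilon')h'$ lie where this map is invertible. Their images lie in a convex part of the domain of the inverse and agree for $t\le\epsilon'$.

Integrate the derivative of the inverse along the segment between the two images. By the causality statement of Theorem 4.5, $h=h'$ for $t\le\epsilon'$. ∎

### 5.2 Symplectic structure

Let $\mathbb S$ be an action given by Proposition 3.3, and let $\Omega_{\mathbb S}$ be its presymplectic form in the sense of [1]. By a tangent vector at a solution we mean a smooth $h$ with $Ph=0$ and $\rho h=0$.

**Theorem 5.3.** *Let $\Phi$ be a solution that satisfies the hypothesis on $\Phi_0$ in Theorem 4.5. Then*

$$\boxed{\ \ker\Omega_{\mathbb S}=\{K\xi:\ \xi|_{\partial_LM}=0\}\ }$$

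**Proof.** The relative Stokes theorem of [1] gives, for all variations with $\rho h=\rho h'=0$ and with a fixed sign,

$$\Omega^{t_2}_{\mathbb S}(h,h')-\Omega^{t_1}_{\mathbb S}(h,h')=\pm\int_{[t_1,t_2]\times\Sigma}(h\cdot Ph'-h'\cdot Ph). \tag{5.1}$$

Let $\xi$ vanish on the wall. For any function $\chi(t)$, the variation $K(\chi\xi)$ is a tangent vector. Choose $\chi=0$ near $t=0$ and $\chi=1$ near $t=\tau$. Then (5.1) shows that $K\xi$ lies in the kernel.

Conversely, let $h$ lie in the kernel. Let $F$ be a smooth density with $K^{\mathrm t}F=0$ that vanishes near $t=0$ and $t=\tau$. Let $h^\pm$ be the retarded and advanced solutions of (4.1) with source $W^{-1}F$.

On a solution, $K^{\mathrm t}P=0$, so $\beta SVh^\pm=0$. Hence $Vh^\pm=0$ and $Ph^\pm=F$. By (5.1),

$$\int_MF\cdot h=\pm\,\Omega_{\mathbb S}(h,h^+-h^-)=0. \tag{5.2}$$

It remains to integrate $h$. Attach an outer collar to $\Sigma$ and extend $h$ by zero. The Killing transport identity has the form

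$$\nabla^{\rm K}(\xi,d\xi)=J(K\xi),$$

where $\nabla^{\rm K}$ is a linear connection and $J$ is a first-order operator.

Cover $\Sigma$ by the collar, with its radial lines, and by finitely many tubes of curves that start in the outer collar. Integrate the transport equation along these curves at fixed $t$, with zero initial value, and combine the results by a partition of unity.

This defines an operator $\mathcal S$ on distributions supported in $M$, for $0<t<\tau$. It preserves that support condition, it has a transpose acting on test sections, and $\mathcal SK\xi=\xi$.

For any test density $G$, the density $F=G-\mathcal S^{\mathrm t}K^{\mathrm t}G$ satisfies $K^{\mathrm t}F=0$ on $M$. So (5.2) gives $h=K\xi$ with $\xi=\mathcal Sh$.

The symbol of $K$ is injective, so $\xi\in H^1_{\rm loc}$ and $\xi$ is smooth in the interior of $M$. The transport identity makes it smooth up to $\partial M$. Since $\xi$ vanishes on the outer collar, its trace on the wall is zero. ∎

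## 6 A test for well-posedness, with examples

The following steps can be appended to the CPS-algorithm of [1].

① Check that $E$ is of second order.

② Compute $\sigma$ on the initial slice and check coercivity. At weak coupling, Proposition 3.6 does this.

③ Compute $b$ on $\partial\Sigma$ and check convexity.

If the three checks succeed, Theorems 5.1 and 5.3 apply.

### 6.1 Lovelock theories

Here

$$E^\mu{}_\nu=-\sqrt{|g|}\sum_{p\ge0}\frac{c_p}{2^{p+1}}\,\delta^{\mu\alpha_1\dots\alpha_{2p}}_{\nu\gamma_1\dots\gamma_{2p}}\,\mathrm{Rm}_{\alpha_1\alpha_2}{}^{\gamma_1\gamma_2}\cdots\mathrm{Rm}_{\alpha_{2p-1}\alpha_{2p}}{}^{\gamma_{2p-1}\gamma_{2p}},\qquad c_1=1 .$$

Step ② succeeds when $|c_p|\,|\mathrm{Rm}|^{p-1}$ is small for all $p\geq2$.

Let $x$ be the distance to the wall and $\mathcal K$ the second fundamental form for the outward normal. Then $\rho k=-2\mathcal K$ and, up to a positive factor,

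$$b^a{}_b=\sum_{p\ge1}\frac{p\,c_p}{2^{p-1}}\,\delta^{a\,c\,a_3\dots a_{2p}}_{b\,d\,b_3\dots b_{2p}}\,\mathcal K_c{}^d\,\mathrm{Rm}_{a_3a_4}{}^{b_3b_4}\cdots\mathrm{Rm}_{a_{2p-1}a_{2p}}{}^{b_{2p-1}b_{2p}} .$$

The first term is the Brown–York tensor $(\operatorname{tr}\mathcal K)\delta^a_b-\mathcal K^a{}_b$, which is the form used in [7].

For $n\geq4$, the static tube over a domain in Minkowski space with positive definite second fundamental form is admissible. So is every $C^2$-close field, for a short time. The wall data of an admissible solution may be changed by any flat perturbation, and Theorem 5.1 produces a new solution.

### 6.2 Horndeski theories

Consider a Horndeski theory, or a multi-scalar theory with second-order equations, at weak coupling in the sense that $\sigma$ is close to $\sigma_{\rm E}$. Einstein–scalar–Gauss–Bonnet gravity in its effective field theory regime is an example.

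Step ② succeeds. The form $b$ differs from its Einstein value by at most $C|\sigma-\sigma_{\rm E}|\,|\rho k|$. So step ③ succeeds whenever the Brown–York tensor satisfies the convexity condition with a larger margin.

### 6.3 Beyond weak coupling

For k-essence, $\sigma$ is the direct sum of the Einstein symbol and the acoustic inverse metric. It is coercive whenever the acoustic metric has signature $(-+\dots+)$ and $dt,T$ are timelike for both metrics, whatever the speed of sound.

At a constant-curvature vacuum of a Lovelock theory, $\sigma$ is a multiple of $\sigma_{\rm E}$. If the multiple is positive, coercivity holds near that vacuum for couplings of any size.

## 7 Summary and conclusions

Second-order equations are exactly those that admit a Dirichlet variational principle. When the canonical energy is coercive and the wall is convex, compatible data determine a solution, uniquely up to diffeomorphisms that fix the initial slice and the wall. The covariant presymplectic form is then non-degenerate modulo the infinitesimal diffeomorphisms that fix the wall.

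The nonlinear result is local in time and concerns smooth data. We do not claim that the two conditions are necessary. Some condition on the wall is needed, however. For $c_0=0$, the Lovelock theories of section 6.1 linearize to general relativity at Minkowski space, and there the Dirichlet problem fails at a flat wall [3].

## Appendix A. Coercivity of the Einstein symbol

We verify (3.2) on the half-space. On $\mathbb R^n$, omit the reflection. The argument is the same for both time orientations.

Take $\kappa=1$. After linear changes of the coordinates and of the scalars, $g$ is the standard Minkowski metric, $T$ is a multiple of $\partial_0$, and

$$P_0=-\tfrac12W(\square-K_0\beta).$$

The function $\theta$ may now depend on $x$. By a gauge variation we arrange that $u_{xx}=0$ on $\partial H$.

*Reflection.* Extend $u$ to $\mathbb R^n$ by minus its pullback under $x\mapsto-x$. The components that change sign vanish on $\partial H$, so the extension is in $H^1$. We use the weight $e^{-\Theta}$, where $\Theta$ is the even extension of $\theta$. This function is Lipschitz and has timelike gradient. The weighted $H^{-1}(\mathbb R^n)$ norm of $P_0u$ is $\lesssim\|P_0u\|_*$, because only test sections of the same parity as $u$ contribute.

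*Choice of gauge.* For constant vectors $Y$ near $T$ we have $2Y(\eta(Y))=K_0\eta(Y,Y)$ and $Y\Theta\geq\frac12$. Hence $\|\eta\|_0\lesssim\|K_0\eta\|_0$. Korn's inequality for $e^{-\Theta}\eta$ improves this to $\|\eta\|_1\lesssim\|K_0\eta\|_0$.

So there is a unique $\eta$ that minimizes $\|u'\|_0$, where $u'=u-K_0\eta$. By uniqueness, $\eta$ has the parity of $u$, so $\eta_a|_{\partial H}=0$. The minimizer satisfies

$$\sum_\mu\partial_\mu(e^{-2\Theta}u'_{\mu\nu})=0. \tag{A.1}$$

This is an elliptic system for $\eta$, with constant principal part and bounded lower-order coefficients. Thus $\|\eta\|_2<\infty$.

*Low frequencies.* Let $\eta'$ be the retarded solution of $\square\eta'=\beta u$. Then $v=u-K_0\eta'$ is the retarded solution of $\square v=-2W^{-1}P_0u$. The energy inequality with multiplier $e^{-2\Theta}T$ gives $\|\eta'\|_1<\infty$. Its dual form and minimality give

$$\|u'\|_0\le\|v\|_0\lesssim\|P_0u\|_* . \tag{A.2}$$

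*High frequencies.* Put $\mathcal Gu=\big(\partial(u(T,\cdot)),\ \partial\operatorname{tr}u,\ \beta u\big)$. We claim that, for real $\zeta\neq0$,

$$\sigma_{\rm E}(\zeta)h=0\quad\text{and}\quad\sum_\mu\zeta_\mu h_{\mu\nu}=0\qquad\Longrightarrow\qquad\mathcal G(\zeta)h=0 .$$

The second condition says that $h$ is orthogonal to all $\zeta\odot v$ in the Euclidean sense.

If $\zeta$ is not null, the first condition gives $h=\zeta\odot v$, so $h=0$. If $\zeta$ is null, it gives $\beta(\zeta)h=0$. Write $h=h_1+\zeta\odot v$ with $h_1(T,\cdot)=0$. Then $\beta(\zeta)h_1=0$, so $h_1$ is traceless and transverse. It is therefore orthogonal to $\zeta\odot v$, which forces $v=0$. This proves the claim.

By compactness of the unit sphere, for every $\epsilon>0$,

$$|\mathcal G(\zeta)h|^2\le\epsilon|\zeta|^2|h|^2+C_\epsilon\Big(|\zeta|^{-2}|\sigma_{\rm E}(\zeta)h|^2+\Big|\sum_\mu\zeta_\mu h_{\mu\cdot}\Big|^2\Big).$$

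Apply this to the Fourier transform of $e^{-\Theta}u'$ on $|\zeta|\geq N$. By (A.1), the divergence of $e^{-\Theta}u'$ has $L^2$ norm $\lesssim\|u'\|_0$. The commutator of $P_0$ with $e^{-\Theta}$ produces one term with $L^2$ norm $\lesssim\|u'\|_1$ and one with $H^{-1}$ norm $\lesssim\|u'\|_0$. The frequencies $|\zeta|\le N$ are controlled by $\|u'\|_0$. With (A.2) we obtain

$$\|\mathcal Gu'\|_0^2\le(C\epsilon+C_\epsilon N^{-2})\|u'\|_1^2+C_{\epsilon,N}\|P_0u\|_*^2. \tag{A.3}$$

*Positivity.* By reflection and Plancherel's theorem, $\mathcal E(u')$ may be computed from the quadratic Lagrangian $\frac12W(\partial^\alpha u',\partial_\alpha u')-\beta u'\cdot\beta u'$.

The form $W$ is positive definite on $\{h(T,\cdot)=0,\ \operatorname{tr}h=0\}$. The energy density of a scalar wave is positive definite, because $T$ and $d\theta$ are timelike. Hence

$$\mathcal E(u')\geq c_3\|\partial u'\|_0^2-C\|\mathcal Gu'\|_0^2\qquad\text{for some }c_3>0 .$$

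Choose $\epsilon$ small and then $N$ large in (A.3). Together with (2.5), this proves (3.2). ∎

## Appendix B. Some standard results

**(B1) Dirichlet wave estimate** [17, §24.1]. Let $g$ be uniformly Lorentzian on $H$, with bounded first derivatives and with $d\theta$ and $T$ uniformly timelike. For large $\kappa$,

$$\kappa^{1/2}\|v\|_1+|\partial_xv|_0\lesssim\kappa^{-1/2}\|\square v\|_0+|v|_1 .$$

**(B2) Partial hypoellipticity** [17, Theorem B.2.9, whose proof applies to systems]. Let $H_{(i,s)}$ be the Sobolev space on the half-space with $i$ derivatives in all directions and $s$ further tangential derivatives. Let $\mathscr L$ be a second-order system with smooth coefficients, in which the coefficient of $\partial_x^2$ is invertible. If $h$ is locally in $H_{(i,s)}$ and $\mathscr Lh$ is smooth up to the boundary, then $h$ is locally in $H^{i+s}$ up to the boundary.

**(B3) Nash–Moser theorem** [16, II.3.1.1 and III.1.1.1]. Consider a smooth tame map between tame Fréchet spaces. If its derivative is invertible on an open set, with a continuous tame family of inverses, then the map is locally invertible there and its local inverses are smooth and tame.

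**(B4) Semilinear wave systems** [17, §24.1, with Picard iteration]. Suppose that $dt$ and $T$ are timelike. Consider $\square_gv=\mathcal Q(\cdot,v,\partial v)$ with $v=0$ on the wall, where $\mathcal Q$ is smooth and $\mathcal Q(\cdot,0,0)$ is flat. This problem has a flat smooth solution for a short time, and such solutions are unique for as long as they exist.

**(B5) Integration by parts** [18]. A local top form that is linear in a variation, and whose integral vanishes for all compactly supported variations, is $d$ of a local form.
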